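\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{de}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\f}{\mathfrak f}
\newcommand{\vac}{\mathbf 1}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\qdim}{\mathrm{qdim}\,}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf Ground states of twisted sectors for holomorphic vertex operator superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that free fermions have more Ramond ground states than any other holomorphic vertex operator superalgebra of the same central charge $c$. More precisely, if the Ramond sector has conformal weight $c/8-k$, then its normalized number of ground states is at most $2^{c-2k}$. For the sector twisted by an arbitrary automorphism of finite order we obtain the bound $(2.1)^c$, in which the base cannot be lowered below $2$. Both results come from modular invariance and an inequality between graded dimensions which holds without rationality or $C_2$-cofiniteness. Unitarity is not assumed.
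\end{abstract}

\section{Introduction}

Much of what is known about twisted sectors comes from the modular invariance of trace functions. This was proved for vertex operator algebras in \cite{Z}, for their orbifolds in \cite{DLM}, and for orbifolds of vertex operator superalgebras in \cite{DZ}. For a holomorphic superalgebra $V$ and an automorphism $g$ of finite order, it gives the existence and uniqueness of the $g$-twisted sector and the rationality of its conformal weight. The finiteness hypotheses of the theory have since been clarified in \cite{CM}, \cite{R} and \cite{DGRZ}. In this paper we ask how many ground states a twisted sector can have.

For lattices the answer is classical. At most $2^n$ points of a lattice $L$ of rank $n$ can be nearest to a given point of space. Indeed, if two of them were congruent modulo $2L$, their midpoint would be a nearer lattice point. These nearest points index the ground states of a twisted module for the lattice algebra $V_L$. A general vertex operator superalgebra contains no lattice, and the midpoint argument has no evident counterpart.

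The most important twisted sector is the Ramond sector $R$, which belongs to the parity automorphism $\sigma$. Following the work of Elkies on shadows of lattices \cite{E1}, \cite{E2}, H\"ohn \cite{H2} showed that $R$ has conformal weight $c/8-k$ for an integer $k\geq0$, that $k=0$ only for free fermions, and determined the characters when $k=1$. For $k\geq2$, modular invariance together with positivity and integrality of the coefficients gives no upper bound on the number of ground states (see Section 8).

To state the results, let $M=\bigoplus_{n\geq0}M(n)$ be an admissible twisted $V$-module with finite dimensional homogeneous subspaces. For $0<q<1$ put
\[
\chi_V(q)=\sum_n\dim V_n\,q^n,\qquad \chi_M(q)=\sum_n\dim M(n)\,q^n .
\]
When $V$ is holomorphic, the quantum dimension of $M$ is
\[
\qdim M=\limsup_{q\to1^-}\frac{\chi_M(q)}{\chi_V(q)} .
\]
The Ramond sector has quantum dimension $1$ if $c\in\Z$ and $\sqrt2$ otherwise. Its \emph{normalized number of ground states} is
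\[
d(V)=\dim R(0)/\qdim R .
\]
The algebra of $2c$ free fermions has $d(V)=2^c$. Our conventions on holomorphic superalgebras are given in Section 3.

\begin{thmm}\label{T1}
Let $V$ be a holomorphic vertex operator superalgebra of central charge $c$ whose Ramond sector has conformal weight $c/8-k$. Then
\[
d(V)\leq 2^{\,c-2k}.
\]
In particular $d(V)\leq2^c$, with equality if and only if $V$ is the algebra of $2c$ free fermions.
\end{thmm}

Integrality of the character gives the elementary lower bound $d(V)\geq2^{c-12k}$. So $c-\log_2d(V)$ always lies between $2k$ and $12k$, and the linear dependence on $k$ in the exponent is correct. For general automorphisms we have the following.

\begin{thmm}\label{T2}
Let $V$ be a holomorphic vertex operator superalgebra of central charge $c$, and $g$ an automorphism of finite order. Every admissible $g$-twisted $V$-module $M$ with finite dimensional homogeneous subspaces satisfies
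\[
\dim M(0)\leq \min\{(2.1)^c,\ 2^{\,c+6k}\}\cdot\qdim M ,
\]
where $k$ is as in Theorem \ref{T1}.
\end{thmm}

This bound depends neither on the order of $g$ nor on the conformal weight of $M$. The input beyond modular invariance is the next inequality.

\begin{thmm}\label{T3}
Let $V$ be a simple vertex operator superalgebra of CFT type with $L(1)V_1=0$, and let $g$ be an automorphism of finite order. If $M$ is a nonzero admissible $g$-twisted $V$-module with finite dimensional homogeneous subspaces, then
\[
\chi_V(q)\,\chi_M(q)\leq\chi_M(q^{1/2})\qquad(0<q<1),
\]
where both sides are allowed to be infinite.
\end{thmm}

For the Ramond sector of free fermions Theorem \ref{T3} is an equality, and this is why it leads to a sharp result. Iterating it connects the ground states, seen at $q=0$, with the growth at $q=1$, which modular invariance determines. The outcome is an inequality for the roots of H\"ohn's polynomial. An estimate for a logarithmic potential then bounds the leading coefficient of that polynomial.

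We point out what is not proved here. Theorems \ref{T1} and \ref{T2} keep the usual rationality and $C_2$-cofiniteness hypotheses, and say nothing about the conjecture that the first implies the second. We do not know whether $2.1$ can be replaced by $2$ in Theorem \ref{T2}. The best coefficient of $k$ in Theorem \ref{T1} is also unknown; it lies between $2$ and $12-\log_247=6.44\ldots$.

The paper is arranged in the following way. Section 2 contains the modular functions we need and the potential estimate. Sections 3 and 4 fix the conventions on superalgebras and twisted modules. In Section 5 we study $2$-point functions on the sphere and prove Theorem \ref{T3}. Section 6 recalls the description of the trace functions by a polynomial. Theorems \ref{T1} and \ref{T2} are proved in Section 7, and examples are discussed in Section 8.

\section{Weber functions and a logarithmic potential}

Let $q=e^{2\pi i\tau}$ with $\tau$ in the upper half plane $\mathfrak h$. Set
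\[
F(q)=\prod_{n\geq1}(1+q^{n-1/2}),\qquad F_\sigma(q)=\sqrt2\prod_{n\geq1}(1+q^n).
\]
Then
\begin{equation}\label{dup}
F(q)F_\sigma(q)=F_\sigma(q^{1/2}).
\end{equation}
The Weber functions
\[
\f=q^{-1/48}F(q),\qquad \f_1=q^{-1/48}\prod_{n\geq1}(1-q^{n-1/2}),\qquad \f_2=q^{1/24}F_\sigma(q)
\]
satisfy $\f(-1/\tau)=\f(\tau)$ and $\f_1(-1/\tau)=\f_2(\tau)$.

Let $\Gamma_\theta$ be the group generated by $\tau\mapsto\tau+2$ and $\tau\mapsto-1/\tau$, and let $\lambda=\theta_2^4/\theta_3^4$ be the modular lambda function. The function
\[
x(\tau)=\f(\tau)^{-24}=\frac{\lambda(1-\lambda)}{16}=q^{1/2}-24q+\cdots
\]
identifies $\Gamma_\theta\backslash\mathfrak h$ with $\C\setminus\{0\}$. It tends to $0$ at the cusp $\infty$ and to $\infty$ at the cusp $1$. For $y>0$ we have
\begin{equation}\label{decay}
0<x(iy)=x(i/y)\leq e^{-\pi\max(y,1/y)} .
\end{equation}

For $s\in\C$ define
\begin{equation}\label{U}
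U(s)=\frac1{\log2}\int_0^\infty\log|1-s\,x(iy)|\,\frac{dy}y .
\end{equation}
The integral converges absolutely, by (\ref{decay}) and because the integrand has at most finitely many logarithmic singularities.

\begin{lem}\label{density}
There is a function $w$ on $(0,\pi/2]$ such that
\[
U(s)=\int_0^{\pi/2}\log\Bigl|1-\frac s{64}\sin^2\varphi\Bigr|\,w(\varphi)\,d\varphi
\quad\text{and}\quad
\frac4\pi\leq w(\varphi)\leq\frac{3+2\cot\varphi}{\pi\log2}.
\]
\end{lem}

\pf By symmetry the integral in (\ref{U}) is twice the integral over $y\geq1$. On this range write $\lambda(iy)=\sin^2(\varphi/2)$ with $0<\varphi\leq\pi/2$, so that $x(iy)=\frac1{64}\sin^2\varphi$. The identity $d\lambda/d\tau=\pi i\,\theta_3^4\lambda(1-\lambda)$ becomes
\[
\frac{d\varphi}{dy}=-\frac\pi2\,\theta_3(iy)^4\sin\varphi .
\]
Let $m(t)$ be the arithmetic-geometric mean of $1$ and $t$. By Gauss's formula (see \cite[Chapter 2]{BB}),
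\[
\theta_3(iy)^{-2}=m(\cos\tfrac\varphi2),\qquad
\bigl(y\,\theta_3(iy)^2\bigr)^{-1}=\theta_3(i/y)^{-2}=m(\sin\tfrac\varphi2).
\]
So the stated formula for $U$ holds with
\[
w(\varphi)=\frac{4\,m(\cos\frac\varphi2)\,m(\sin\frac\varphi2)}{\pi\log2\,\sin\varphi}.
\]
Now $\sqrt t\leq m(t)\leq(1+t)/2$. The first inequality gives
\[
w(\varphi)\geq\frac4{\pi\log2\,\sqrt{2\sin\varphi}}\geq\frac4\pi ,
\]
because $\sqrt2\log2<1$. The second gives
\[
4\,m(\cos\tfrac\varphi2)\,m(\sin\tfrac\varphi2)\leq1+\sqrt{1+\sin\varphi}+\tfrac12\sin\varphi\leq2+\sin\varphi .
\]
Finally $2+\sin\varphi\leq3\sin\varphi+2\cos\varphi$, since $\sin\varphi+\cos\varphi\geq1$. \qed

\begin{prop}\label{potential}
For all $s\in\C$,
\[
U(s)\geq2\log\frac{\max(|s|,64)}{512}.
\]
\end{prop}

\pf As $U(s)\geq U(|s|)$ and $U(0)=0$, we may assume $t=s/64>0$. Put $G(\varphi)=\log|1-t\sin^2\varphi|$ and $G^-=\max(-G,0)$. We use the classical integral
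\[
\int_0^{\pi/2}\log|a-\sin^2\varphi|\,d\varphi=-\pi\log2\qquad(0\leq a\leq1).
\]
With $a=\min(1,1/t)$ we have $G\geq\log\max(t,1)+\log|a-\sin^2\varphi|$, and the last logarithm is nonpositive. Hence
\[
\int_0^{\pi/2}G\,d\varphi\geq\frac\pi2\log\frac{\max(t,1)}4,\qquad
\int_0^{\pi/2}G^-\,d\varphi\leq\pi\log2 .
\]
The substitution $u=t\sin^2\varphi$ gives
\[
\int_0^{\pi/2}G^-\cdot2\cot\varphi\,d\varphi\leq-\int_0^2\log|1-u|\,\frac{du}u=\frac{\pi^2}6+\frac{\pi^2}{12}=\frac{\pi^2}4 .
\]
By Lemma \ref{density},
\begin{align*}
U(s)&\geq\frac4\pi\int_0^{\pi/2}G\,d\varphi
-\int_0^{\pi/2}G^-\Bigl(\frac3{\pi\log2}-\frac4\pi+\frac{2\cot\varphi}{\pi\log2}\Bigr)d\varphi\\
&\geq2\log\frac{\max(t,1)}4-(3-4\log2)-\frac\pi{4\log2}.
\end{align*}
Since $3-4\log2+\pi/(4\log2)=1.360\ldots$ is less than $2\log2=1.386\ldots$, we obtain $U(s)\geq2\log(\max(t,1)/8)$. \qed

\section{Vertex operator superalgebras}

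We use the definitions of \cite{DZ} and write $Y(v,z)=\sum v(m)z^{-m-1}$. A vertex operator superalgebra $V$ is of \emph{CFT type} if
\[
V=\bigoplus_{0\leq n\in\frac12\Z}V_n,\qquad V_0=\C\vac,\qquad\dim V_n<\infty ,
\]
and $V_{\bar0}$ is the sum of the $V_n$ with $n\in\Z$. The parity automorphism $\sigma$ acts on $V_n$ by $(-1)^{2n}$.

Throughout the paper $V$ is simple and of CFT type, and $L(1)V_1=0$. For a superalgebra of CFT type, the last condition gives a unique normalized invariant bilinear form, and simplicity is equivalent to its nondegeneracy (cf.\ \cite{Li}). So our assumptions pass to tensor powers of $V$.

\begin{de}
We call $V$ holomorphic if, in addition, $V_{\bar0}$ is rational and $C_2$-cofinite, and $V$ is its only irreducible module up to isomorphism and parity reversal.
\end{de}

For $a,b\in V_j$ we have $b(m)a=0$ when $m\geq2j$. Define a bilinear form $B_j$ on $V_j$ by
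\[
b(2j-1)a=B_j(b,a)\vac .
\]
The following lemma is standard. Pairings of this kind are studied much more generally in \cite[Section 3]{DGRZ}.

\begin{lem}\label{pairing}
The form $B_j$ is nondegenerate.
\end{lem}

\pf We may assume $j>0$. Let $\varepsilon:V\to\C$ be the coefficient of $\vac$, and put $Q_i=V_i\cap\ker L(1)$. The sum of the $V_n$ with $n>0$ is a module with positive weights for the Lie algebra spanned by $L(0)$ and $L(\pm1)$. Thus
\begin{equation}\label{sl2}
V_j=\bigoplus_{m\in\Z,\ 0\leq m<j}L(-1)^mQ_{j-m}.
\end{equation}
Let $a\in Q_i$ and $b\in Q_l$. If $i+l\in\Z$, then $b(i+l-2)a\in V_1$, and
\[
0=L(1)\,b(i+l-2)a=(l-i)\,b(i+l-1)a .
\]
Therefore $\varepsilon(Y(b,z)a)$ is zero for $l\neq i$, and equals $B_i(b,a)z^{-2i}$ for $l=i$. Applying $L(-1)$ to $b$ or to $a$ acts on this function as $d/dz$ or $-d/dz$. It follows that (\ref{sl2}) is orthogonal for $B_j$, and that on its $m$-th summand $B_j$ is a nonzero multiple of $B_{j-m}|_{Q_{j-m}}$.

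Suppose that $i>0$ and that $0\neq a\in Q_i$ satisfies $B_i(Q_i,a)=0$. By the above, $\varepsilon(b(m)a)=0$ for all $b\in V$ and $m\in\Z$. The vectors $b(m)a$ span the ideal generated by $a$ (cf.\ \cite[Proposition 4.5.6]{LL}). This ideal is $V$, which contradicts $\varepsilon(\vac)=1$. \qed

\section{Twisted modules}

Let $g$ be an automorphism of $V$ of order $T$, and let $T'$ be the order of $g\sigma$. Put $V^r=\{v\in V\mid gv=e^{-2\pi ir/T}v\}$. An \emph{admissible} $g$-twisted module is a weak $g$-twisted module with a grading $M=\bigoplus_{0\leq n\in\frac1{T'}\Z}M(n)$ such that
\[
v(m)M(n)\subset M(n+\wt v-m-1).
\]
For an irreducible module we normalize the grading by $M(0)\neq0$.

Let $j>0$, $a\in V_j$ and $b\in V_j\cap V^r$. Multiplying the twisted Jacobi identity \cite[Definition 4.1]{DZ} by $z_0^{2j-1}$ and taking the residue in $z_0$ gives
\begin{multline}\label{top}
(z_1-z_2)^{2j-1}\bigl(Y_M(b,z_1)Y_M(a,z_2)-(-1)^{2j}Y_M(a,z_2)Y_M(b,z_1)\bigr)\\
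=B_j(b,a)\,z_2^{-1}\Bigl(\frac{z_1}{z_2}\Bigr)^{-r/T}\delta\Bigl(\frac{z_1}{z_2}\Bigr).
\end{multline}
One more factor $z_1-z_2$ annihilates the right side.

If each $M(n)$ has a $\Z_2$-grading compatible with the action of $V$, then $M^{\otimes N}$ is an admissible $g^{\otimes N}$-twisted $V^{\otimes N}$-module with the usual sign rule. Its degrees again lie in $\frac1{T'}\Z$. For general $M$, let $\sigma\circ M$ be the space $M$ with vertex operators $Y_M(\sigma v,z)$. Then $M\oplus\sigma\circ M$ has such a grading, with even vectors $(w,w)$ and odd vectors $(w,-w)$.

\section{2-point functions on the sphere}

This section uses neither rationality nor $C_2$-cofiniteness. Let $M$ be an admissible $g$-twisted $V$-module, and let $\pi_\ell$ be the projection onto $M(\ell)$.

\begin{prop}\label{inject}
For all $j$ and $n$, the linear map
\[
V_j\otimes M(n)\longrightarrow\bigoplus_{\ell\leq2(j+n)}M(\ell),\qquad
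a\otimes w\longmapsto\sum_{\ell\leq2(j+n)}\pi_\ell\,Y_M(a,1)w ,
\]
is injective.
\end{prop}

\pf The case $j=0$ is clear. Let $j>0$ and let $u=\sum_ia_i\otimes w_i$ be in the kernel. Take $b\in V_j\cap V^r$ and $\psi\in M(n)^*$, extended by zero on the other degrees. Then
\begin{align*}
A&=\sum_i\psi\bigl(Y_M(b,z_1)Y_M(a_i,z_2)w_i\bigr)=\sum_{\ell>2(j+n)}A_\ell\,z_1^{n-\ell-j}z_2^{\ell-n-j},\\
A'&=\sum_i\psi\bigl(Y_M(a_i,z_2)Y_M(b,z_1)w_i\bigr)=\sum_{\ell\geq0}A'_\ell\,z_1^{\ell-n-j}z_2^{n-\ell-j},
\end{align*}
for scalars $A_\ell$ and $A'_\ell$. In both sums $\ell$ is the degree of the intermediate vector, and the range of the first sum comes from the assumption on $u$. By (\ref{top}),
\[
(z_1-z_2)^{2j}A=(-1)^{2j}(z_1-z_2)^{2j}A' .
\]
Every exponent of $z_2$ on the left is greater than $j+n$, and every exponent of $z_2$ on the right is at most $j+n$. So both sides vanish. Considering the least $\ell$ with a nonzero coefficient shows that $A=A'=0$.

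Applying (\ref{top}) again, we obtain $\sum_iB_j(b,a_i)\psi(w_i)=0$. As $r$ varies, the vectors $b$ span $V_j$. Since $\psi$ is arbitrary, Lemma \ref{pairing} gives $u=0$. \qed

Summing the resulting inequalities over $j$ and $n$ costs a factor which is independent of $V$ and $M$. The familiar device of passing to tensor powers removes it.

\medskip
\noindent{\bf Proof of Theorem \ref{T3}: }
We may assume that $\chi_M(q^{1/2})$ is finite. Replacing $M$ by $M\oplus\sigma\circ M$ doubles both sides, so we may also assume that $M$ is $\Z_2$-graded. By Proposition \ref{inject},
\[
\dim V_j\,\dim M(n)\,q^{j+n}\leq\sum_{\ell\leq2(j+n)}\dim M(\ell)\,q^{\ell/2}\leq\chi_M(q^{1/2}).
\]
Let $0<t<1$. Multiplying by $t^{j+n}$ and summing gives
\[
\chi_V(tq)\chi_M(tq)\leq\frac{\chi_M(q^{1/2})}{(1-t^{1/2})(1-t^{1/T'})}.
\]
The same argument applies to $V^{\otimes N}$ and $M^{\otimes N}$, so
\[
\bigl(\chi_V(tq)\chi_M(tq)\bigr)^N\leq\frac{\chi_M(q^{1/2})^N}{(1-t^{1/2})(1-t^{1/T'})}.
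\]
Take $N$-th roots and let $N\to\infty$. This yields $\chi_V(tq)\chi_M(tq)\leq\chi_M(q^{1/2})$. The theorem follows by monotone convergence as $t\to1$. \qed

\section{Trace functions}

From now on $V$ is holomorphic of central charge $c$. Put
\[
Z(\tau)=\mathrm{tr}_V\,q^{L(0)-c/24},\qquad Z^-(\tau)=\mathrm{tr}_V\,\sigma q^{L(0)-c/24}.
\]
We need the following known result. The transformation laws are cases of \cite[Theorem 1]{DZ}. The constants come from the $S$-matrix of $V_{\bar0}$, for which see \cite{DNR} and \cite{HM}. If $V_{\bar1}=0$ the result follows from \cite{Z}, with $R=V$.

\begin{thm}\label{known}
We have $0\leq c\in\frac12\Z$. Up to isomorphism and parity reversal there is a unique irreducible $\Z_2$-graded $\sigma$-twisted $V$-module $R$. It has the form $R=\bigoplus_{n=0}^\infty R(n)$, where $R(n)$ is finite dimensional of weight $\rho+n$ and $\rho$ is rational. The functions $Z$, $Z^-$ and $Z_R(\tau)=\mathrm{tr}_R\,q^{L(0)-c/24}$ are holomorphic on $\mathfrak h$, and
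\[
Z(-1/\tau)=Z(\tau),\qquad Z^-(-1/\tau)=\gamma Z_R(\tau),
\]
where $\gamma=1$ if $c\in\Z$ and $\gamma=1/\sqrt2$ otherwise.
\end{thm}

The next lemma is due to H\"ohn \cite{H1}, \cite{H2}. We include the argument to fix the normalization.

\begin{lem}\label{poly}
There is a polynomial $P\in\Z[x]$ with $P(0)=1$ such that
\begin{equation}\label{P}
Z=\f^{2c}P(\f^{-24}),\qquad\gamma Z_R=\f_2^{2c}P(-\f_2^{-24}).
\end{equation}
Its degree is $k=c/8-\rho$. If $P(x)=\prod_{\nu=1}^k(1-s_\nu x)$, then
\begin{equation}\label{d}
d(V)=2^{\,c-12k}\prod_{\nu=1}^k|s_\nu| .
\end{equation}
Moreover $\qdim R=1/\gamma$, and $\chi_V(q)/F_\sigma(q)^{2c}\to1$ as $q\to1^-$.
\end{lem}

\pf The function $Z/\f^{2c}$ is holomorphic on $\mathfrak h$, invariant under $\Gamma_\theta$, and has an expansion in $1+q^{1/2}\Z[[q^{1/2}]]$. So it is an entire function $P$ of $x$, with integral Taylor coefficients and $P(0)=1$. Changing the sign of $q^{1/2}$ gives $Z^-=\f_1^{2c}P(-\f_1^{-24})$. Theorem \ref{known} then gives the second formula in (\ref{P}).

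Since $\f_2^{-24}=2^{-12}q^{-1}(1+O(q))$, this formula shows that $P$ has polynomial growth. So $P$ is a polynomial, say of degree $k$. Comparing leading terms gives $\rho-c/24=c/12-k$ and $\gamma\dim R(0)=2^{c-12k}\prod|s_\nu|$.

Finally let $\tau=iy$ with $y\to0$. Then $\f^{-24}$ and $\f_2^{-24}$ tend to $0$, and $\f(iy)/\f_2(iy)=\f(i/y)/\f_1(i/y)$ tends to $1$. By (\ref{P}), both $\chi_V/F_\sigma^{2c}$ and $\gamma\chi_R/F_\sigma^{2c}$ tend to $1$. Thus $\qdim R=1/\gamma$, and (\ref{d}) follows. \qed

As $\prod|s_\nu|$ is a positive integer, $d(V)\geq2^{c-12k}$. For $y>0$ and $q=e^{-2\pi y}$ we write
\[
p(y)=P(x(iy))=\frac{\chi_V(q)}{F(q)^{2c}} .
\]
This function is continuous and positive, and $p(y)=p(1/y)$. By (\ref{decay}),
\begin{equation}\label{logp}
\log p(y)=O\bigl(e^{-\pi\max(y,1/y)}\bigr).
\end{equation}

\section{The main theorems}

We first apply Theorem \ref{T3} at all dyadic scales.

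\begin{prop}\label{product}
Let $M$ be a nonzero admissible $g$-twisted $V$-module with finite dimensional homogeneous subspaces. For every $y>0$,
\[
\dim M(0)\prod_{j\in\Z}p(2^jy)\leq2^c\,\qdim M .
\]
Consequently
\begin{equation}\label{avg}
\dim M(0)\,\exp\Bigl(\sum_{\nu=1}^kU(s_\nu)\Bigr)\leq2^c\,\qdim M .
\end{equation}
\end{prop}

\pf We may assume that $M(0)\neq0$ and that $\qdim M$ is finite. Put $h(y)=\chi_M(q)/F_\sigma(q)^{2c}$ with $q=e^{-2\pi y}$. Dividing the inequality of Theorem \ref{T3} by the $2c$-th power of (\ref{dup}) gives
\[
p(y)h(y)\leq h(y/2).
\]
Hence for all $J\geq0$,
\[
h(2^Jy)\prod_{j=-J}^Jp(2^jy)\leq h(2^{-J-1}y).
\]
The product converges as $J\to\infty$, by (\ref{logp}). Since $\chi_M(q)\geq\dim M(0)$ and $F_\sigma(0)^{2c}=2^c$, we have
\[
\liminf_{J\to\infty}h(2^Jy)\geq2^{-c}\dim M(0).
\]
By Lemma \ref{poly}, $\limsup_{J\to\infty}h(2^{-J-1}y)\leq\qdim M$. This proves the first inequality.

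Now take logarithms and average over $1\leq y\leq2$ with respect to the probability measure $dy/(y\log2)$. By (\ref{logp}) we may interchange the sum and the integral, and
\[
\frac1{\log2}\sum_{j\in\Z}\int_1^2\log p(2^jy)\,\frac{dy}y
=\frac1{\log2}\int_0^\infty\log p(y)\,\frac{dy}y=\sum_{\nu=1}^kU(s_\nu).
\]
This gives (\ref{avg}). \qed

\noindent{\bf Proof of Theorem \ref{T1}: }
Put $S=\sum_\nu\log|s_\nu|$. Taking $M=R$ in (\ref{avg}) and using (\ref{d}), we get
\[
S-12k\log2+\sum_\nu U(s_\nu)\leq0 .
\]
By Proposition \ref{potential}, $\sum_\nu U(s_\nu)\geq2S-18k\log2$. Hence $S\leq10k\log2$, and (\ref{d}) gives $d(V)\leq2^{c-2k}$.

If $d(V)=2^c$, then $k=0$, and we conclude as in \cite{H2}. In this case $P=1$, so $\chi_V=F^{2c}$ and $\dim V_{1/2}=2c$. The form $B_{1/2}$ is symmetric and nondegenerate. So $V_{1/2}$ generates the algebra of $2c$ free fermions, which has graded dimension $F^{2c}$ and is therefore all of $V$. Conversely, free fermions have $P=1$ and $d(V)=2^c$. \qed

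\noindent{\bf Proof of Theorem \ref{T2}: }
Proposition \ref{potential} gives $U(s)\geq-6\log2$ for all $s$. The bound $2^{c+6k}$ therefore follows from (\ref{avg}).

For the other bound take $y=\sqrt2$ in Proposition \ref{product}, and put $q=e^{-2\pi\sqrt2}$. Using $p(y)=p(1/y)$, then $\chi_V\geq1$, and then (\ref{dup}), we find
\[
\prod_{j\in\Z}p(2^j\sqrt2)=\prod_{j\geq0}p(2^j\sqrt2)^2
\geq\prod_{j\geq0}F(q^{2^j})^{-4c}=\prod_{n\geq1}(1+q^{n/2})^{-4c}.
\]
Since $q^{1/2}<0.012$,
\[
4\sum_{n\geq1}\log(1+q^{n/2})<\frac{0.048}{0.988}<0.0486<\log1.05 .
\]
So the product is at least $(1.05)^{-c}$, and $\dim M(0)\leq(2.1)^c\,\qdim M$. \qed

\section{Examples}

The table lists the data of Lemma \ref{poly} for some holomorphic superalgebras. The Conway module is described in \cite{Du}, the shorter moonshine module in \cite{H1}, and the shadow of the shorter Leech lattice $O_{23}$ in \cite{E2}.
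\[
\begin{array}{l|c|c|c|c}
V&c&k&P(x)&d(V)\\ \hline
l\text{ free fermions}&l/2&0&1&2^{l/2}\\
V_{E_8}&8&1&1-16x&1\\
\text{Conway module}&12&1&1-24x&24\\
V_{O_{23}}&23&1&1-46x&94208\\
\text{shorter moonshine module}&47/2&1&1-47x&96256\sqrt2
\end{array}
\]
The first line shows that the base in Theorem \ref{T2} cannot be less than $2$. Under tensor products $c$ and $k$ add, while $P$ and $d$ multiply. So the $k$-th tensor power of the shorter moonshine module has $d(V)=2^{c-12k}47^k$. This gives the limit $12-\log_247$ stated in the introduction.

Next let $L$ be a positive definite unimodular lattice of rank $n$ whose shortest characteristic vectors have norm $n-8k$. The Ramond sector of $V_L$ is built on the shadow of $L$, and $d(V_L)$ is the number of these vectors. By Theorem \ref{T1} there are at most $2^{n-2k}$ of them, where the midpoint argument gives $2^n$.

Finally, take $c=24$ and $P(x)=1+Nx^2$ with $N$ a positive integer. The formulas (\ref{P}) become
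\[
Z=\f^{48}+N,\qquad Z_R=\f_2^{48}+N .
\]
For every $N$ these functions have nonnegative integral coefficients and obey the transformation laws of Theorem \ref{known}, with $k=2$ and $N$ Ramond ground states. By Theorem \ref{T1}, they are not the trace functions of a holomorphic vertex operator superalgebra when $N>2^{20}$. So the theorem does not follow from modular invariance, positivity and integrality alone.

\end{document}
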